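\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper, hmargin=2.5cm, vmargin={3cm, 3cm}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{Real zeroes of sums of products of sparse polynomials\\[4pt]
\large Random signs, anti-concentration of products, and the real $\tau$-conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a sum of $m$ products of $k$ polynomials, each with at most $t$ terms and of degree at most $D$, has a number of non-zero real zeroes polynomial in $m$, $k$, $t$ and $\log D$ for almost all choices of the signs of the coefficients. The exponents and the absolute values of the coefficients are arbitrary. Apart from the logarithm of the degree, this is the bound asked for in Koiran's real $\tau$-conjecture, whose average-case form was known only for coefficients with densities. The main tool is an anti-concentration estimate for products of sparse polynomials.
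\end{abstract}

\section{Introduction}

This note deals with a question raised by Pascal Koiran~\cite{Koiran}. Let
\[
F(x)=\sum_{i=1}^m\prod_{j=1}^k f_{ij}(x),
\]
where each $f_{ij}$ is a real polynomial with at most $t$ terms. {\em Is the number of real zeroes of $F$ bounded by a polynomial in $m$, $k$ and $t$?} The assertion that it is goes by the name of the real $\tau$-conjecture. Descartes' rule gives only $2mt^k$. Koiran showed that the conjecture implies a superpolynomial lower bound for the permanent, and Tavenas~\cite{Tavenas} showed that a bound polynomial in $m$, $t$ and $2^k$ would already give ${\rm VP}\ne{\rm VNP}$. Special cases and reformulations are due to Koiran, Portier and Tavenas~\cite{KPT} and to Hrube\v{s}~\cite{Hrubes}, among others.

Here we take up the average-case question. Briquel and B\"urgisser~\cite{BB} proved that the expected number of real zeroes is $O(mk^2t)$ when the coefficients are independent standard Gaussian variables. Their proof rests on the Kac--Rice formula and extends to some other laws with densities. It says nothing about the coefficients $\pm1$, or about any other discrete law, where exact cancellations between the products may have probability bounded away from zero. Already for a single polynomial, the passage from the Gaussian case of Kac~\cite{Kac} to random signs required different tools, developed by Littlewood and Offord~\cite{LO} and by Erd\H{o}s and Offord~\cite{EO}.

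We allow the exponents and the absolute values of all the coefficients to be fixed in an arbitrary way, and choose only the signs at random. We show that, with high probability, the number of non-zero real zeroes is polynomial in $m$, $k$, $t$ and the logarithm of the degree. This covers all symmetric laws at once.

We use a technique of S\"oze~\cite{Soze}, who treated a single polynomial. He obtained lower bounds on test intervals by applying Tur\'an's lemma to the difference of the polynomials given by two sign patterns, and then used Jensen's formula along a Whitney partition attached to the Newton--Hadamard polygon. For sums of products, there are two additional difficulties. The difference of two products may have exponentially many terms, and many sign patterns may give the same product. This is dealt with in Section~\ref{sect:anti}, with the help of Sperner's theorem, as in Erd\H{o}s~\cite{Erdos}, and of a Fourier argument of Hal\'asz~\cite{Halasz}. Furthermore, because of cancellations, the polygon of $F$ may take too many shapes for a union bound. In Section~\ref{sect:zeroes}, we get around this by Rolle's theorem.

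\section{Main results}

\subsection{Key definitions}

Throughout, $C$ denotes positive numerical constants, which may vary from line to line.

\subsubsection{The random polynomial and its size}
Let $D\ge1$, and let
\begin{equation}\label{eq:F}
F(x)=\sum_{i=1}^m\prod_{j=1}^k f_{ij}(x),\qquad
f_{ij}(x)=\sum_{a\in S_{ij}}\eps_{ija}\,c_{ija}\,x^a .
\end{equation}
Here $S_{ij}\subset\{0,1,\dots,D\}$ are non-empty sets of at most $t$ elements, $c_{ija}$ are arbitrary positive numbers, and $\eps_{ija}=\pm1$ are independent uniformly distributed signs. By $Z(F)$ we denote the number of zeroes of $F$ in $\bR\setminus\{0\}$, counted with multiplicities; $Z(F)=0$ if $F\equiv0$. We put
\[
\Omega=2kD,\qquad I=[0,1/\Omega],\qquad n=\max\{10,\ mkt,\ \log\Omega\}.
\]

\subsubsection{Weights and spectra}
Consider one of the $m$ products, omit the index $i$, and write $A_\eps(w)=\prod_j f_j(e^w)$, where $\eps$ is the pattern of its signs. The pairs $(j,a)$, $a\in S_j$, are the {\em terms} of the product. For $u\in\bR$, let
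\[
\mu_j(u)=\max_{a\in S_j}c_{ja}e^{au},\qquad M(u)=\prod_j\mu_j(u),\qquad
y_{ja}(u)=\frac{c_{ja}e^{au}}{\mu_j(u)}\,.
\]
We call $y_{ja}(u)\in(0,1]$ the {\em weight} of the term at $u$. The {\em spectrum} of a set of terms consists of all sums $a_1+\dots+a_k$ such that each $(j,a_j)$ belongs to the set.

\subsubsection{Bundles}
For $\eps\ne\eps'$, let $y(\eps,\eps')$ be the largest weight at $u$ of a term where these patterns differ. A set $\cB$ of sign patterns is a {\em $(u,\theta,T)$-bundle} if, for any two distinct $\eps,\eps'\in\cB$,
\[
\max_{u+I}|A_\eps-A_{\eps'}|\le e^{-T}M(u)\max\bigl\{\theta,\ y(\eps,\eps')\bigr\}.
\]
Thus, within a bundle, the changes of signs almost cancel each other.

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For every choice of the sets $S_{ij}$ and of the numbers $c_{ija}$, and for every $\eta\in(0,1)$,
\[
\bP\bigl\{Z(F)>(n/\eta)^C\bigr\}\le\eta .
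\]
\end{theorem}

For the expectation, we have a bound of nearly the form considered by Tavenas.

\begin{theorem}\label{thm:mean}
For every choice of the sets $S_{ij}$ and of the numbers $c_{ija}$, we have $\bE\,Z(F)\le n^C k^{Ck}$.
\end{theorem}

These results fall short of a full discrete analogue of the theorem of Briquel and B\"urgisser in two respects. The parameter $n$ involves $\log D$, whereas their bound, like the conjecture, does not depend on the degree. Also, our bound is polynomial in $k$ with high probability, but not in expectation. We have made no attempt to reduce the exponent $C$, and we claim nothing about the worst choice of the signs.

\subsection{A corollary for symmetric coefficients}

\begin{corollary}
Let the coefficients of the polynomials $f_{ij}$ be real random variables whose joint law does not change when any one of them is multiplied by $-1$. Then the conclusions of Theorems~\ref{thm:main} and~\ref{thm:mean} hold.
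\end{corollary}

\noindent No moments or densities are needed, and the absolute values may be dependent.

\begin{proof}
Given the absolute values, the signs of the non-zero coefficients are independent and uniform. Discard the vanishing terms and products, and apply the theorems conditionally.
\end{proof}

\subsection{An anti-concentration estimate for a product}

Theorem~\ref{thm:main} will be deduced from the following statement about a single product.

\begin{theorem}\label{thm:anti}
There is a numerical constant $N_0$ with the following property. Let $N\ge\max\{n,N_0\}$ be an integer, let $u\in\bR$, and let $0<\theta\le1$. Suppose that the terms of weight at least $\theta$ at $u$ have a spectrum of more than $N^6$ elements. Then every $(u,\theta,N^{55})$-bundle has probability at most $1/N$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:anti}}\label{sect:anti}

By a {\em sum} we mean a finite sum $p(w)=\sum_a p_ae^{aw}$ with real coefficients and integer {\em frequencies} $a$. We put $\|p\|=\sum_a|p_a|$. If the frequencies lie in $[-\Omega,\Omega]$, then $|p|\le e\|p\|$ on $I$. We need a crude version of Tur\'an's lemma (for the sharp ones, see~\cite{Nazarov}).

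\begin{lemma}\label{lemma:Turan}
Let $p$ be a sum with at most $q$ terms and with frequencies in $[-\Omega,\Omega]$, and let $0<\eta<1$. Then
\[
|p(w)|\ge\Bigl(\frac{\eta}{30q^2\Omega}\Bigr)^{q}\,\|p\|
\]
for all $w\in I$ outside a set of measure at most $\eta|I|$.
\end{lemma}

\begin{proof}
Denote the right-hand side by $\delta$. We may assume that $p$ is not constant. Each of the sums $p\pm\delta$ has at most $q$ real zeroes, so $I\cap\{|p|<\delta\}$ is a union of at most $q+1$ intervals. If its measure exceeds $\eta|I|$, it contains a progression $w_0+\nu h$, $0\le\nu<q$, with $h=\eta/(2q^2\Omega)$.

Let $\tau$ be the shift by $h$, and let $a$ be a frequency of $p$. The operator $\prod_{b\ne a}(\tau-e^{bh})$, where $b$ runs over the other frequencies, turns $p$ into $p_ae^{aw}\prod_{b\ne a}(e^{ah}-e^{bh})$. We evaluate this at $w_0$. Since $|e^{ah}-e^{bh}|\ge h/e$ and $1+e^{bh}\le1+e$, we get $|p_a|\le e(11/h)^{q-1}\delta$. Hence $\|p\|\le(11/h)^q\delta<\|p\|$, a contradiction.
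\end{proof}

In this section, $N$ is as large as needed, and $L=\lceil\log_2N\rceil$. Lemma~\ref{lemma:Turan} shows that every sum with at most $N^{14}$ terms and with frequencies in $[-\Omega,\Omega]$ satisfies
\begin{equation}\label{eq:lower}
|p|\ge e^{-N^{16}}\|p\|\quad\text{on $I$, outside a set of measure at most $N^{-2}|I|$.}
\end{equation}
Consequently, if $p_1,\dots,p_r$, $r\le N$, are such sums, and the frequencies of their product lie in $[-\Omega,\Omega]$, then
\begin{equation}\label{eq:product}
\|p_1\cdots p_r\|\ge e^{-N^{18}}\|p_1\|\cdots\|p_r\|.
\end{equation}

Let $\cB$ be the bundle. To {\em freeze} some signs means to condition on them. It suffices to bound the conditional probability of $\cB$, and we keep the notation $\cB$ for the corresponding section of the bundle. We shall also use the following obvious remark.

\begin{itemize}
\item[$(*)$] Let the free signs be divided into consecutive groups. Suppose that, whatever the signs in the earlier groups, the patterns on the $\nu$-th group that can be completed to an element of $\cB$ have probability at most $\rho_\nu$. Then $\bP(\cB)\le\prod_\nu\rho_\nu$.
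\end{itemize}

\subsection{Discarding the light terms}

We have $A_\eps(u+w)=M(u)\prod_j\widehat g_j(w)$, where $\widehat g_j(w)=\sum_a\eps_{ja}y_{ja}e^{aw}$ and the weights are taken at $u$. There are at most $N$ weights. Hence there is $\theta'\in[\theta e^{-N^{54}},\theta]$ such that no weight lies in $[\theta'e^{-N^{53}},\theta')$.

Let $g_j$ be the part of $\widehat g_j$ formed by the terms of weight at least $\theta'$, and let $S_j'$ be its set of frequencies. Take the least $k'$ with $|S_1'+\dots+S_{k'}'|>N^6$. Then
\begin{equation}\label{eq:sumset}
N^6<|S_1'+\dots+S_{k'}'|\le N^7 .
\end{equation}
Freeze all the signs except those of $g_1,\dots,g_{k'}$, and put $B_\eps=g_1\cdots g_{k'}$.

\begin{claim}\label{claim:B}
For distinct $\eps,\eps'\in\cB$, we have $\|B_\eps-B_{\eps'}\|\le e^{-N^{52}}y(\eps,\eps')$.
\end{claim}

\begin{proof}
Let $y=y(\eps,\eps')$. Then $y\ge\theta'$, so $\max\{\theta,y\}\le e^{N^{54}}y$. On $I$, the product $\widehat g_1\cdots\widehat g_{k'}$ differs from $B_\eps$ by at most $et^k\theta'e^{-N^{53}}$. Choose $w\in I$ where~\eqref{eq:lower} holds for $B_\eps-B_{\eps'}$ and for all $\widehat g_j$, $j>k'$. At this point, the definition of a bundle gives
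\[
e^{-N^{17}}\Bigl(e^{-N^{16}}\|B_\eps-B_{\eps'}\|-2et^ke^{-N^{53}}y\Bigr)\le e^{-N^{55}+N^{54}}y .
\]
Since $t^k\le e^N$, the claim follows.
\end{proof}

From now on, {\em factors} are $g_1,\dots,g_{k'}$, and we use only~\eqref{eq:sumset} and Claim~\ref{claim:B}. Each factor has a term of weight $1$.

\subsection{The case of a long factor}

Suppose that some factor has at least $L$ terms. Freeze the other factors. By~\eqref{eq:product}, any two distinct patterns satisfy $\|B_\eps-B_{\eps'}\|\ge e^{-N^{18}}y(\eps,\eps')$. So $\cB$ has at most one element, and $\bP(\cB)\le2^{-L}\le1/N$.

Henceforth, {\em every factor has fewer than $L$ terms}.

\subsection{The case of crowded bands}

Put $J=\lceil4L/\log_2L\rceil$ and $\La_\nu=N^{20}L^{3\nu}$, and note that $\La_{2J}\le N^{45}$. For $0\le\nu\le2J$, the $\nu$-th {\em band} consists of the terms with $e^{-\La_{\nu+1}}<y_{ja}\le e^{-\La_\nu}$.

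Suppose that every band contains at least $\sqrt L$ terms. Freeze all the signs outside the even bands. The frozen part of each factor contains a term of weight $1$. By~\eqref{eq:lower}, there is $w\in I$ where all the frozen parts have modulus at least $e^{-N^{16}}$. The free terms contribute at most $eNe^{-N^{20}}$ there. Thus the sign of each $g_j(w)$ does not depend on the free signs, and $\frac12e^{-N^{16}}\le|g_j(w)|\le eN$.

It follows that switching a free term of weight $y$ from $-$ to $+$ changes $B_\eps(w)$ by an amount whose modulus lies between $e^{-N^{18}}y$ and $e^{N^{18}}y$, and whose sign does not depend on the other free signs. Orient each free sign so that this change is positive. This defines a partial order on the patterns of each even band.

Let $\eps$ and $\eps'$ agree on the even bands preceding the $\nu$-th, and be distinct and comparable on the $\nu$-th. Then $y=y(\eps,\eps')>e^{-\La_{\nu+1}}$, and
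\[
e\,\|B_\eps-B_{\eps'}\|\ge|B_\eps(w)-B_{\eps'}(w)|\ge e^{-N^{18}}y-Ne^{N^{18}}e^{-\La_{\nu+2}}\ge\tfrac12e^{-N^{18}}y .
\]
So these patterns cannot both belong to $\cB$. By Sperner's theorem, an antichain in $\{\pm1\}^s$ has probability at most $s^{-1/2}$. Therefore, $(*)$ gives $\bP(\cB)\le L^{-J/4}\le1/N$.

\subsection{Pivots}

We are left with the situation where some band, say the $\nu$-th, has fewer than $\sqrt L$ terms. Put $\La=\La_\nu$, so that $N^{20}\le\La\le N^{45}$. Call a factor {\em active} if it has at least two terms and none of them lies in this band. Freeze the other factors. By~\eqref{eq:sumset}, the sumset of the frequency sets of the active factors has more than $N^6/L^{\sqrt L}\ge N^5$ elements.

The {\em pivot} of an active factor is the term of lowest frequency among those of weight greater than $e^{-\La}$. Freeze the signs of the pivots, and divide each active factor by its pivot. We obtain
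\[
\widetilde g_j=1+\sum_{a\ne0}\pm z_{ja}e^{aw},\qquad|a|\le D .
\]
Each $z_{ja}$ is at least the weight of the corresponding term. Moreover, $z_{ja}\le e^{\La}$ for all $a$, and $z_{ja}\le e^{(1-L^3)\La}$ for $a<0$, because the factor has no term in the $\nu$-th band.

Let $\widetilde B_\eps$ be the product of these sums, and let $z(\eps,\eps')$ be the largest $z_{ja}$ among the terms where the patterns differ. The product of the weights of the pivots is at least $e^{-N\La}$. Hence Claim~\ref{claim:B} and~\eqref{eq:product} yield
\begin{equation}\label{eq:tilde}
\|\widetilde B_\eps-\widetilde B_{\eps'}\|\le e^{-N^{52}/2}\,z(\eps,\eps')\qquad\text{for distinct }\eps,\eps'\in\cB .
\end{equation}

Call a sum {\em tame} if its constant term is $1$, its norm is at most $e^{2\La}$, and its part with negative frequencies has norm at most $e^{(2-L^3)\La}$. Each $\widetilde g_j$ is tame for every choice of the signs. It remains tame if its non-constant coefficients are multiplied by any numbers of modulus at most $1+D$.

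\begin{claim}\label{claim:pivot}
Let $r\le L$, let $a_1<\dots<a_r$ be integers, and let each of $U_1,\dots,U_r$ be a product of at most $2L$ tame sums. Then, for all real $\alpha_1,\dots,\alpha_r$,
\[
\Bigl\|\sum_i\alpha_ie^{a_iw}U_i\Bigr\|\ge e^{-N^{46}}\sum_i|\alpha_i| .
\]
\end{claim}

\begin{proof}
Put $P=e^{4L\La}$. Expand $U_i=1+U_i^++U_i^-$, where $U_i^-$ collects the products that contain a term of negative frequency. Then $U_i^+$ has only positive frequencies, $\|U_i^+\|\le P$, and
\[
\|U_i^-\|\le2LPe^{-L^3\La}\le\tfrac14(4P)^{-L}.
\]
Consider the functional $\varphi(p)=\sum_i(4P)^{-i}\operatorname{sgn}(\alpha_i)\,p_{a_i}$, whose norm is at most $1$. Its value on $\alpha_ie^{a_iw}$ is $(4P)^{-i}|\alpha_i|$. Its values on $\alpha_ie^{a_iw}U_i^+$ and on $\alpha_ie^{a_iw}U_i^-$ are, in modulus, each at most a quarter of this. So the norm in question is at least $\frac12(4P)^{-L}\sum_i|\alpha_i|$, which suffices.
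\end{proof}

\subsection{The case of many frequencies}

Suppose that at least $L$ different non-zero frequencies occur in the sums $\widetilde g_j$. Choose $L$ terms with different non-zero frequencies, and freeze all the other signs. The free terms lie in at most $L$ factors.

Pass from $\eps$ to $\eps'$ by switching one sign at a time. The product of these factors changes by $\sum\pm2z_ie^{a_iw}U_i$, where the sum runs over the switched terms, and each $U_i$ is a product of fewer than $L$ tame sums. Applying Claim~\ref{claim:pivot}, and then~\eqref{eq:product} to restore the remaining factors, we get
\[
\|\widetilde B_\eps-\widetilde B_{\eps'}\|\ge e^{-N^{46}-N^{18}}z(\eps,\eps').
\]
By~\eqref{eq:tilde}, $\cB$ has at most one element, and $\bP(\cB)\le2^{-L}\le1/N$.

\subsection{The case of few frequencies}

Finally, suppose that the number $r_0$ of different non-zero frequencies is less than $L$.

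\subsubsection{One free sign in each factor}
Assign to each $\widetilde g_j$ one of its non-zero frequencies $a_j$. Let $\ell_a$ be the number of factors to which $a$ is assigned. We choose the assignment that maximizes $\prod_a(\ell_a+1)$.

\begin{claim}\label{claim:assign}
We have $\prod_a(\ell_a+1)\ge N^{5/2}$.
\end{claim}

\begin{proof}
If $b\ne0$ is a frequency of $\widetilde g_j$, then $\ell_b+1\ge\ell_{a_j}$, since otherwise reassigning this factor would increase the product. Select one term from each factor, and let $x_b$ be the number of selected terms of frequency $b\ne0$. Then
\[
\sum_b\frac{x_b}{\ell_b+1}\le\sum_j\frac1{\ell_{a_j}}\le r_0 .
\]
The number of non-negative integer vectors $(x_b)$ satisfying this inequality is at most
\[
e^{r_0}\prod_b\bigl(1-e^{-1/(\ell_b+1)}\bigr)^{-1}\le(2e)^{r_0}\prod_b(\ell_b+1)\le N^{5/2}\prod_b(\ell_b+1).
\]
On the other hand, the numbers $\sum_bbx_b$ take more than $N^5$ values.
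\end{proof}

Freeze all the signs except those of the assigned terms. Now the $j$-th factor takes the two values $g_j^\pm=g_j^0\pm z_je^{a_jw}$, and we denote its free sign by $\eps_j$.

\subsubsection{Passing to logarithmic derivatives}
Let $I_0\subset I$ be the set where all $|g_j^\pm|\ge e^{-N^{16}}$. By~\eqref{eq:lower}, $|I_0|\ge(1-2/N)|I|$. Write $\partial={\rm d}/{\rm d}w$. In the real Hilbert space $\cH=L^2(I_0,\Omega\,{\rm d}w)$, consider the vectors
\[
h_j=\frac12\Bigl(\frac{\partial g_j^+}{g_j^+}-\frac{\partial g_j^-}{g_j^-}\Bigr)
=\frac{z_ja_je^{a_jw}\,\bigl(g_j^0-a_j^{-1}\partial g_j^0\bigr)}{g_j^+g_j^-}\,.
\]
The sum $g_j^0-a_j^{-1}\partial g_j^0$ is tame. In particular,
\begin{equation}\label{eq:h-upper}
\|h_j\|_\cH\le e^{N^{46}}z_j .
\end{equation}

Call a set of indices a {\em transversal} if the frequencies $a_j$ assigned to them are different. For any transversal and any real $\alpha_j$,
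\begin{equation}\label{eq:h-lower}
\Bigl\|\sum\alpha_jh_j\Bigr\|_\cH\ge e^{-N^{47}}\sum|\alpha_j|z_j .
\end{equation}
Indeed, write this linear combination as $p/\prod g_j^+g_j^-$. Claim~\ref{claim:pivot} gives $\|p\|\ge e^{-N^{46}}\sum|\alpha_j|z_j$. By~\eqref{eq:sumset}, $p$ has at most $N^{14}$ terms, and its frequencies lie in $[-\Omega,\Omega]$. So~\eqref{eq:lower} holds for $p$ on a part of $I_0$ of measure at least $|I|/2$. The denominator is at most $e^{1+4L\La}$ in modulus, and~\eqref{eq:h-lower} follows.

Next, $\partial\widetilde B_\eps/\widetilde B_\eps$ equals $\sum\eps_jh_j$ plus a function that does not depend on the free signs. We have $\|\widetilde B_\eps\|\le e^{2N\La}$, and $|\widetilde B_\eps|\ge e^{-N^{17}}$ on $I_0$. Hence, by~\eqref{eq:tilde}, distinct $\eps,\eps'\in\cB$ satisfy
\begin{equation}\label{eq:h-bundle}
\Bigl\|\sum(\eps_j-\eps_j')h_j\Bigr\|_\cH\le e^{N^{47}}\|\widetilde B_\eps-\widetilde B_{\eps'}\|\le e^{-N^{52}/3}z(\eps,\eps').
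\end{equation}

\subsubsection{The Fourier estimate}
Arrange the numbers $z_j$ in decreasing order, and cut this list into {\em layers} wherever the ratio of two neighbours exceeds $e^{N^{50}}$. Fix a layer, and let $z$ be its least element. Its other elements are at most $e^{N^{51}}z$, and the elements of later layers are at most $e^{-N^{50}}z$. Put $\delta=e^{-N^{48}}z$ and $X=\sum\eps_jh_j$, the sum being taken over this layer.

Fix the signs in the earlier layers. By~\eqref{eq:h-upper} and~\eqref{eq:h-bundle}, for all patterns on the layer that can be completed to an element of $\cB$, the vector $X$ lies within $\delta/N$ of one and the same vector $v$ in the span of the $h_j$. Let $\xi$ be a standard Gaussian vector in this span, and let $\vartheta_j=\langle\xi,h_j\rangle/\delta$. Then
\[
\bP\bigl\{\|X-v\|_\cH\le\delta/N\bigr\}
\le e^{1/N^2}\,\bE\,e^{-\|X-v\|_\cH^2/(2\delta^2)}
\le e^{1/N^2}\,\bE\prod_j|\cos\vartheta_j| .
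\]
Let $\ell_a'$ be the number of indices of the layer with $a_j=a$. Apply the inequality between the geometric and arithmetic means to the indices of each frequency separately. This bounds the last expectation by the largest of the numbers
\[
\bE\prod_j|\cos\vartheta_j|^{\ell'_{a_j}},
\]
where now $j$ runs over a transversal containing one index of each frequency present in the layer.

For such a transversal, the distribution of $(\vartheta_j)$ modulo $\pi$ has the Fourier coefficients
\[
\exp\Bigl(-2\delta^{-2}\Bigl\|\sum\nu_jh_j\Bigr\|_\cH^2\Bigr)\le\exp\Bigl(-N^3\sum|\nu_j|\Bigr),\qquad\nu_j\in\mathbb Z,
\]
by~\eqref{eq:h-lower}. Its density with respect to the uniform distribution is therefore at most $e^{1/N^2}$. Since $\frac1\pi\int_0^\pi|\cos\vartheta|^\ell\,{\rm d}\vartheta\le(\ell+1)^{-1/2}$ for all integers $\ell\ge0$, we obtain
\[
\bP\bigl\{\|X-v\|_\cH\le\delta/N\bigr\}\le e^{2/N^2}\prod_a(\ell_a'+1)^{-1/2}.
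\]

There are at most $N$ layers, and the product of $\ell_a'+1$ over the layers is at least $\ell_a+1$. By $(*)$ and Claim~\ref{claim:assign},
\[
\bP(\cB)\le2\prod_a(\ell_a+1)^{-1/2}\le2N^{-5/4}\le1/N .
\]
This was the last case, so Theorem~\ref{thm:anti} is proved. \hfill$\Box$

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:mean}}\label{sect:zeroes}

\subsection{Preliminaries}

A {\em cut-off rule} assigns to each of the $m$ products and to each $u\in\bR$ a number $\theta(u)$, which is either $0$ or the weight of one of the terms of the product. The choice may depend on $u$ only through the order of the weights, ties included. We say that the rule has {\em parameters} $(R,T,\rho)$, where $R,T\ge1$, if, for each product and each $u$,
\begin{itemize}
\item[(a)] the spectrum of the terms of weight greater than $\theta(u)$ has at most $R$ elements;
\item[(b)] if $\theta(u)>0$, every $(u,\theta(u),T)$-bundle has probability at most $\rho$.
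\end{itemize}

\begin{lemma}\label{lemma:count}
Suppose that there is a cut-off rule with parameters $(R,T,\rho)$, and put $K=(nRT)^4$. Then, outside an event of probability at most $C\rho\,n^4\log(K\Omega)$,
\[
Z(F)\le CKn^4\log(K\Omega).
\]
\end{lemma}

Since $F(-x)$ has the same distribution as $F(x)$, it suffices to count the real zeroes of $F(e^w)$. We put $W=e^2mt^k$ and $\delta=e^{-T}/10$, and note that
\begin{equation}\label{eq:K}
2mRW\,e^{-K/(mR)}\le\delta .
\end{equation}

\subsection{Cells and probes}

\subsubsection{}
Cut the real line at $0$ and at the corners of all the functions $\log\mu_{ij}$. On the resulting intervals, the logarithms of the weights are linear, and we cut again wherever two of them cross. Now, on each open interval, every function $\theta_iM_i$ is either $0$ or a single exponential; here $\theta_i$ and $M_i$ refer to the $i$-th product. Cut once more, so that $\max_i\theta_iM_i$ is attained by the same product throughout each interval.

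We get at most $n^4$ open intervals, which we call {\em cells}. They do not depend on the signs.

\subsubsection{}
Fix a cell, and expand $F(e^w)$ into at most $mt^k$ monomials without collecting like terms. Write $F(e^w)=F_0(w)+F_1(w)$, where $F_0$ consists of the monomials of the $i$-th product, $1\le i\le m$, all of whose terms have weight greater than $\theta_i$ on the cell. By~(a), the frequencies of $F_0$ lie in a non-random set $\cM$ of at most $mR$ elements. Each monomial of $F_1$ has modulus at most $\max_i\theta_iM_i$ on the cell.

If all $\theta_i$ vanish, then $F_1=0$, and the lemma follows from Descartes' rule. Otherwise, let $A_\eps$ be the product that attains the maximum, and let $\theta$ and $M$ refer to it. Call its terms of weight at least $\theta$ {\em heavy}. For a heavy term of weight $y$, the function $Y=yM$ has the form ${\rm const}\cdot e^{\gamma w}$ on the cell, with an integer $\gamma\in[0,kD]$. We extend $Y$ to all $w$ by this formula. On the cell, $Y$ dominates each monomial of $F_1$.

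\subsubsection{}
A {\em probe} is a pair $(u,\ell)$, where $u$ is a point of the cell and $\ell\ge1/\Omega$, such that either $\ell=1/\Omega$, or $[u-4\ell,u+4\ell]$ lies in the closure of the cell. The {\em core} of the cell consists of its points at distance at least $8K$ from its finite end-points.

The closure of the cell, with the core removed, can be covered by $C\log(K\Omega)$ intervals $[u-\ell,u+\ell]$ that correspond to probes. For this, take $\ell=\max\{1/\Omega,d/4\}$ at distance $d$ from the nearest end-point. If the core is not empty, we add one probe $(u,2K)$ with $u$ in the core.

\subsection{Removing the fast frequencies}

For a sum $p$ and $\sigma\ge0$, let $\|p\|_\sigma=\sum_a|p_a|e^{\sigma|a|}$. This bounds $|p|$ in the disk $\{|w|\le\sigma\}$.

Fix a probe and a heavy term, and put $\Phi_\nu(w)=F_\nu(u+w)/Y(u+w)$, $\nu=0,1$. The frequencies of these sums lie in $[-kD,kD]$. Each monomial of $\Phi_1$ has modulus at most $1$ as long as $u+w$ stays in the cell. So, for both kinds of probes,
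\begin{equation}\label{eq:Phi1}
\|\Phi_1\|_{4\ell}\le W .
\end{equation}

Introduce the non-random operator
\[
\cL=\prod_b\bigl(1-b^{-1}\partial\bigr),\qquad b\in\cM-\gamma,\quad|b|>K/\ell,
\]
and put $G=\cL(\Phi_0+\Phi_1)$. The sum $\cL\Phi_0$ has at most $mR$ terms, and its frequencies lie in $[-K/\ell,K/\ell]$. If $\cL'$ is the product of some of the factors of $\cL$, it multiplies $e^{aw}$ by a number of modulus at most $e^{mR|a|\ell/K}\le e^{\ell|a|}$. Hence, for every sum $p$,
\begin{equation}\label{eq:L}
\|\cL'p\|_{3\ell}\le\|p\|_{4\ell}.
\end{equation}
By Rolle's theorem, if $G\not\equiv0$, then on any interval the number of zeroes of $F(e^{u+w})$ exceeds that of $G$ by at most $mR$.

We call the probe {\em good} if $\max_{[-2\ell,2\ell]}|G|\ge\delta$ for at least one heavy term, and {\em bad} otherwise.

\subsection{Bad probes are rare}

\begin{claim}\label{claim:bad}
Each probe is bad with probability at most $\rho$.
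\end{claim}

\begin{proof}
Freeze the signs of all the products except $A_\eps$. By~(b), it suffices to show that the patterns for which the probe is bad form a $(u,\theta(u),T)$-bundle. Let $\eps\ne\eps'$ be two of them. Take a heavy term whose weight is $\max\{\theta,y(\eps,\eps')\}$, and use the function $Y$ and the operator $\cL$ attached to it. Put
\[
E(w)=\frac{A_\eps(u+w)-A_{\eps'}(u+w)}{Y(u+w)}\,.
\]
Every monomial that survives in the numerator contains a term where the patterns differ. As in~\eqref{eq:Phi1}, this gives $\|E\|_{4\ell}\le2W$. By~\eqref{eq:L}, all the functions $\cL'E$ are bounded by $2W$ on $[-2\ell,2\ell]$. Since the probe is bad for both patterns, $|\cL E|\le2\delta$ there.

We remove the factors of $\cL$ one at a time. For $b>0$ and $h>0$, every smooth function $\psi$ satisfies
\[
\psi(w)=e^{-bh}\psi(w+h)+b\int_0^he^{-bs}\,\bigl(\psi-b^{-1}\partial\psi\bigr)(w+s)\,{\rm d}s,
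\]
and there is a symmetric identity for $b<0$. Take $h=\ell/(mR)$. Each step shortens the interval by $h$ and increases the bound by at most $2We^{-K/(mR)}$. By~\eqref{eq:K}, we end up with $|E|\le3\delta$ on $[-\ell,\ell]\supset I$. Therefore,
\[
\max_{u+I}|A_\eps-A_{\eps'}|\le3e\,\delta\,Y(u)\le e^{-T}M(u)\max\{\theta(u),y(\eps,\eps')\},
\]
as required.
\end{proof}

\subsection{Jensen's bound at a good probe}

\begin{claim}\label{claim:Jensen}
If the probe $(u,\ell)$ is good, then $F(e^w)$ has at most $CK$ zeroes in $[u-\ell,u+\ell]$.
\end{claim}

\begin{proof}
Choose a heavy term for which $H=\max_{|w|\le2\ell}|G|\ge\delta$. By~\eqref{eq:Phi1} and~\eqref{eq:L}, $|\cL\Phi_0|\le H+W$ on $I$. Lemma~\ref{lemma:Turan} with $\eta=\frac12$ gives
\[
\|\cL\Phi_0\|\le(60m^2R^2\Omega)^{mR}(H+W)\le e^K(H+W).
\]
The frequencies of $\cL\Phi_0$ are at most $K/\ell$ in modulus, and $W\le e^KH$ by~\eqref{eq:K}. Hence
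\[
\max_{|w|\le3\ell}|G|\le W+e^{4K}(H+W)\le e^{6K}H .
\]
By Jensen's bound, $G$ has at most $CK$ zeroes in the disk $\{|w|\le2\ell\}$. It remains to add the $mR\le K$ zeroes allowed by Rolle's theorem.
\end{proof}

\subsection{There are few zeroes in the core}

\begin{claim}\label{claim:core}
If the probe $(u,2K)$ is good, then $F(e^w)$ has at most $mR$ zeroes in the core.
\end{claim}

\begin{proof}
Choose a heavy term that makes the probe good. Here $K/\ell=\frac12$, so $\cL\Phi_0$ is a constant. By~\eqref{eq:Phi1}, \eqref{eq:L} and~\eqref{eq:K}, the non-constant part of $G$ is at most $We^{-\ell}\le\delta/3$ in modulus on $[-2\ell,2\ell]$. Thus the constant term of $G$ is at least $2\delta/3$ in modulus.

For any other point $v$ of the core, $(v,2K)$ is also a probe. It has the same operator $\cL$, and its function $G$ is a translate of ours. So the non-constant part of $G$ is at most $\delta/3$ at $w=v-u$ as well. Hence $G$ does not vanish when $u+w$ lies in the core, and Rolle's theorem applies.
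\end{proof}

We have used at most $Cn^4\log(K\Omega)$ probes in all. Claims~\ref{claim:bad}, \ref{claim:Jensen} and~\ref{claim:core} together prove Lemma~\ref{lemma:count}. \hfill$\Box$

\subsection{Completing the proof of Theorem~\ref{thm:main}}

Let $N\ge\max\{n,N_0\}$ be an integer. Define $\theta(u)$ as the largest weight $\theta$ such that the terms of weight at least $\theta$ have a spectrum of more than $N^6$ elements; if there is none, put $\theta(u)=0$. By Theorem~\ref{thm:anti}, this rule has parameters $(N^6,N^{55},1/N)$.

Lemma~\ref{lemma:count} shows that $Z(F)\le N^C$ outside an event of probability at most $Cn^5N^{-1}\log N$. Take $N=\lceil(n/\eta)^{C_1}\rceil$ with a sufficiently large numerical constant $C_1$. \hfill$\Box$

\subsection{Completing the proof of Theorem~\ref{thm:mean}}

Let $s\ge2$ be an integer. Now define $\theta(u)$ as the largest weight $\theta$ such that some factor of the product has at least $s$ terms of weight at least $\theta$; if there is none, put $\theta(u)=0$. Then~(a) holds with $R=s^k$.

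To check~(b), freeze all the signs except those of $s$ such terms in one factor. For $\eps\ne\eps'$, the function $(A_\eps-A_{\eps'})(u+w)/M(u)$ is a product of $k$ sums with at most $t$ terms each. One of them has norm at least $y(\eps,\eps')\ge\theta(u)$, and the others have norm at least $1$. Lemma~\ref{lemma:Turan} with $\eta=1/(2k)$ provides a point of $I$ where the modulus of this product is at least
\[
(60kt^2\Omega)^{-kt}\,y(\eps,\eps')>e^{-n^3}y(\eps,\eps').
\]
So a $(u,\theta(u),n^3)$-bundle contains at most one of the $2^s$ patterns, and the rule has parameters $(s^k,n^3,2^{-s})$.

Take $s=\lceil C_2k\log n\rceil$ with a sufficiently large numerical constant $C_2$. By Lemma~\ref{lemma:count}, $Z(F)\le n^Cs^{4k}$ outside an event of probability at most $1/(mt^k)$. By Descartes' rule, $Z(F)\le2mt^k$ always, so this event contributes at most $2$ to the expectation. Since $(\log n)^k\le k!\,n$, we conclude that
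\[
\bE\,Z(F)\le2+n^Cs^{4k}\le n^Ck^{Ck}. \eqno\Box
\]

\end{document}
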